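\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[The Fuchsian groups with Ruelle's property]{The Fuchsian groups with Ruelle's property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Fuchsian groups for which the Hausdorff dimension of the limit set is real-analytic in every analytic family of quasiconformal deformations. A group of the first kind has this property if and only if it is cofinite. In particular, an infinitely generated example proposed by Huo and Zinsmeister does not have it. An infinitely generated group of the second kind has the property if and only if the Poincar\'e series of each of its deformations diverges at the dimension of the limit set. We also show that such groups exist.
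\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Fuchsian group acting on the unit disk $\Delta$, possibly with torsion. It is of the first kind when its limit set $\Lambda(G)$ fills $\partial\Delta$, and of the second kind when it does not. A limit point is conical if a geodesic ray ending at it passes within a bounded distance of infinitely many points of an orbit. The other limit points form the escaping limit set $\Lambda_e(G)$.

The Poincar\'e series of a Kleinian group $\Gamma$ is $\sum_{g\in\Gamma}e^{-s\,d(x,gx)}$, where $d$ is the distance in hyperbolic $3$-space. Its exponent of convergence is denoted by $\delta(\Gamma)$. The Fuchsian group $G$ is of divergence or convergence type according to the behaviour of this series at $s=1$, and it is cofinite if $\Delta/G$ has finite area. Groups of the second kind are of convergence type. A group of the first kind is cofinite exactly when it is finitely generated.

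Let $M(G)$ be the set of measurable functions $\mu$ on $\Delta$ with $\|\mu\|_\infty<1$ and $(\mu\circ g)\,\overline{g'}/g'=\mu$ for all $g\in G$. Let $f_\mu(z)=z+O(1/z)$ be the quasiconformal map of the sphere with dilatation $\mu$ in $\Delta$ and $0$ elsewhere. We write $g_\mu=f_\mu gf_\mu^{-1}$, and $H_\mu=f_\mu Hf_\mu^{-1}$ for a subgroup $H$ of $G$. With $HD$ standing for Hausdorff dimension, put
$$h(\mu)=HD(\Lambda(G_\mu)),\qquad \delta(\mu)=\delta(G_\mu),\qquad e(\mu)=HD(f_\mu(\Lambda_e(G))).$$
Bishop and Jones \cite{BJ} proved that the conical limit set of a non-elementary Kleinian group $\Gamma$ has dimension $\delta(\Gamma)$. For non-elementary $G$ this gives
\begin{equation}\label{max}
h(\mu)=\max\{\delta(\mu),e(\mu)\}.
\end{equation}
The group $G$ has \emph{Ruelle's property} if $t\mapsto h(\mu_t)$ is real-analytic for every holomorphic map $t\mapsto\mu_t$ from $\Delta$ to $M(G)$.

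Ruelle \cite{Ru} established this property for cocompact groups, and Anderson and Rocha \cite{AR} for finitely generated groups without parabolic elements. Huo and Zinsmeister \cite[Theorem 1.1]{HZ} extended it to all finitely generated groups. Cofinite groups are also treated by Bray, Canary and Kao \cite{BCK}, and geometrically finite Kleinian groups with an even-cornered fundamental polyhedron by Huo and Shao \cite{HS}.

The first counterexamples are due to Astala and Zinsmeister \cite{AZ2,AZ3}. In \cite[Theorem 1.3]{HZ} they are extended to all groups of the first kind and of convergence type. For divergence type, Bishop \cite{Bi1} showed that the property fails if $G$ has ``big deformations near infinity''. In \cite{Bi2} he verified this condition for infinite-area surfaces whose injectivity radius is bounded below, and he also found groups that do not satisfy it. Our first result settles the question for all groups of the first kind.

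\begin{theorem}\label{first}
A Fuchsian group of the first kind has Ruelle's property if and only if it is cofinite.
\end{theorem}

\noindent{\bf Remark:} The complement in $\mathbb C$ of a sequence tending to infinity has infinite hyperbolic area and no Green's function, so its covering group is of the first kind and is not cofinite. Hence Theorem \ref{first} disproves \cite[Theorem 1.2]{HZ}, which asserts Ruelle's property for one such group. The argument in \cite[Section 5]{HZ} bounds the supremum of the derivative of the $n$-th inverse branch by $2^{-n\alpha}$. However, the generators used there are, apart from the first, conjugate to one another by dilations. On the intervals next to the disk that the $n$-th generator expands, its derivative is therefore comparable to $1$.
\medskip

Now let $G$ be infinitely generated and of the second kind. The bordered orbifold $(\overline\Delta\setminus\Lambda(G))/G$ can be cut into two parts with non-trivial fundamental groups by a simple arc that avoids the cone points and has both ends on the border. We call the resulting decomposition $G=A*B$ a \emph{splitting}.

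\begin{theorem}\label{second}
Let $G$ be an infinitely generated Fuchsian group of the second kind, and let $G=A*B$ be a splitting. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $G$ has Ruelle's property;
\item for every $\mu\in M(G)$, the Poincar\'e series of $G_\mu$ diverges at $s=h(\mu)$;
\item for every $\mu\in M(G)$, both $\Lambda(A_\mu)$ and $\Lambda(B_\mu)$ have dimension less than $h(\mu)$.
\end{enumerate}
\end{theorem}

With the finitely generated case, these two theorems cover all Fuchsian groups. The criterion in Theorem \ref{second} involves all deformations of $G$, and we do not have one in terms of the geometry of $\Delta/G$ alone. It is nevertheless easy to apply in examples, and it shows that Ruelle's property does not force finite generation.

\begin{theorem}\label{example}
There is an infinitely generated Fuchsian group of the second kind with Ruelle's property.
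\end{theorem}

The proofs of Theorems \ref{first} and \ref{second} start from the following necessary conditions. The first of them says that $G$ is $\delta$-stable in the sense of \cite{Bi3}.

\begin{theorem}\label{necessary}
Let $G$ be an infinitely generated Fuchsian group with Ruelle's property. Then:
\begin{enumerate}[\rm(a)]
\item $h(\mu)=\delta(\mu)$ for every $\mu\in M(G)$;
\item if $\delta(\mu)<1$, the Poincar\'e series of $G_\mu$ diverges at $\delta(\mu)$;
\item if $G$ is of convergence type, then $h(0)<1$.
\end{enumerate}
\end{theorem}

To prove Theorem \ref{first} we compare $\delta(\mu)-1$, for small $\mu$, with the ground state energy of a Schr\"odinger operator on the surface. For closed surfaces this comparison reduces to McMullen's formula \cite{Mc} for the second derivative of the dimension. Analyticity then forces the surface to be a union of pieces of bounded area joined by exponentially thin necks, and such necks turn out to be incompatible with analyticity. Theorem \ref{second} is close in spirit to the work of Cyr and Sarig \cite{CS} on spectral gaps and transience for countable Markov shifts. Its implication (iii)$\Rightarrow$(i) uses the standard formalism of infinite iterated function systems \cite{MU,RSU}.

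\section{Proof of Theorem \ref{necessary}}

In this section $G$ is infinitely generated. Let $\Delta^*$ be the exterior of $\overline\Delta$ in the sphere, and let $\rho$ be its hyperbolic distance. After a conjugation we may assume that $\infty$ has trivial stabilizer.

For $g\ne1$ let $w_\mu(g)=|c|^{-2}$, where $c$ is the lower left entry of a unimodular matrix of $g_\mu$, and let $p_g=g_\mu(\infty)=f_\mu(g\infty)$. The points $p_g$ form a bounded set. We drop the subscript from $w_\mu$ when $\mu$ is clear. Direct computation gives, for distinct non-trivial $g$ and $k$,
\begin{equation}\label{id}
\begin{gathered}
w_\mu(g)=w_\mu(g^{-1})=w_0(g)\,|f_\mu'(g\infty)|,\\
|g_\mu'(z)|=\frac{w(g)}{|z-p_{g^{-1}}|^2},\qquad
|p_g-p_k|^2=\frac{w(g)w(k)}{w(g^{-1}k)}.
\end{gathered}
\end{equation}
For a subgroup $H$ we put
$$P_\mu(H,s)=\sum_{g\in H\setminus\{1\}}w_\mu(g)^s,\qquad P_\mu(s)=P_\mu(G,s).$$
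Since $\infty$ is an ordinary point, $P_\mu(H,s)$ is termwise comparable to the Poincar\'e series of $H_\mu$.

We have $w_0(g)=|g\infty|^2-1$, and the area theorem gives $w_\mu(g)\le|g\infty|^2$. So for a suitable constant $C_0$ the functions $L_\mu(g)=\log(C_0/w_\mu(g))$ are pluriharmonic in $\mu$ and at least $1$. By Harnack's inequality $L_\mu(g)\asymp\rho(\infty,g\infty)$, with constants depending only on a bound for $\|\mu\|_\infty$, and $L_{\mu'}(g)/L_\mu(g)\to1$ uniformly in $g$ as $\mu'\to\mu$. Hence $\delta$ is continuous on $M(G)$, and $P_\mu(s)$ converges locally uniformly where $s>\delta(\mu)$. The function $h$ is continuous too, by the H\"older estimates for quasiconformal maps.

We call $\mu'$ a \emph{compact modification} of $\mu$ if $\mu'=\mu$ outside $GK$ for some compact set $K\subset\Delta$. Compact modifications of $0$ are called compactly supported. We shall use three known results.
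\begin{enumerate}[(F1)]
\item The exponent $\delta$ is lower semicontinuous when discrete faithful representations of $G$ converge elementwise to a discrete faithful one. See \cite{BJ}, and recall that $\delta$ is the supremum of the exponents of the finitely generated subgroups \cite{Su1}.
\item If $H$ is a subgroup of a non-elementary Kleinian group $\Gamma$, if its Poincar\'e series diverges at $\delta(H)$, and if $\Lambda(H)\ne\Lambda(\Gamma)$, then $\delta(H)<\delta(\Gamma)$ \cite{DOP}.
\item If $G$ is of convergence type and $\nu$ is compactly supported, then $f_{t\nu}(\partial\Delta)$ is rectifiable for small $t$. See \cite{AZ1} and \cite[Section 2]{HZ}.
\end{enumerate}

For torsion-free groups the next lemma is due to Bishop (see \cite[Lemmas 2.1 and 2.2]{HZ}).

\begin{lemma}\label{big}
Every $\mu\in M(G)$ has a compact modification $\mu'$ with $\delta(\mu')>1$.
\end{lemma}

\begin{proof}
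First let $\mu=0$. The orbifold $\Delta/G$ has a handle, or infinitely many ends or cone points. So it contains an incompressible pair of pants, whose group is a free group $H=\langle a,b\rangle$ with boundary elements $a$, $b$, $ab$. Choose compactly supported $\nu_n$ that stretch annuli around the three boundary curves to modulus at least $n$.

If one of the three elements is hyperbolic, the quotient torus $\mathbb C/(\lambda\mathbb Z+2\pi i\mathbb Z)$ of its deformation contains an annulus of modulus $n$ in the class of $\lambda$, where $\lambda$ is a logarithm of the multiplier. The length--area inequality then gives $|\lambda|\le2\pi/n$. A subsequence of $f_{\nu_n}$ converges in $\Delta^*$ to a univalent map, which conjugates $G$ to a Kleinian group $\Gamma$. In $\Gamma$ the elements $a$, $b$, $ab$ are parabolic, so $H$ has become the group of the thrice-punctured sphere. Its limit set is a circle and its Poincar\'e series diverges at its exponent $1$. The limit set of $\Gamma$ is larger, because $\Gamma$ is not finitely generated. By (F2) $\delta(\Gamma)>1$, and by (F1) $\delta(\nu)>1$ for some $\nu=\nu_n$.

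For general $\mu$, let $\mu'$ equal $\nu$ on $GK$ and $\mu$ elsewhere. As $K$ exhausts $\Delta$ we have $f_{\mu'}\to f_\nu$, and (F1) applies again.
\end{proof}

For $z\in\Delta^*$ let $N_R(z)$ be the number of points of $G\infty$ within distance $R$ of the geodesic segment $[\infty,z]$. For $\mu=0$, the last assertion of the next lemma is in \cite{BJ2}.

\begin{lemma}\label{local}
Let $\mu'$ be a compact modification of $\mu$. For every $\eta>0$ there are $R$ and $C$ such that
$$\Bigl|\log|f_{\mu'}'(z)/f_\mu'(z)|\Bigr|\le\eta\,\rho(\infty,z)+CN_R(z),\qquad z\in\Delta^*.$$
Moreover $e(\mu')=e(\mu)$.
\end{lemma}

\begin{proof}
The function $\log(f'_{\mu'}/f'_\mu)$ vanishes at $\infty$, and its hyperbolic gradient is bounded by the distortion theorem. So it is enough to show that this gradient tends to $0$ at points $z_n$ with $\rho(z_n,G\infty)\to\infty$.

Rescale by affine maps that send $z_n$ to $0$ and $z_n/|z_n|$ to $-1$, and normalize both rescaled maps to have value $0$ and derivative $1$ at $0$. Along a subsequence they converge to quasiconformal maps $F_1,F_2$ of the plane, and the rescaled circles converge to a line $\ell$. Every compact set disjoint from $\ell$ eventually misses the rescaled set $GK$. Thus $F_2\circ F_1^{-1}$ is conformal off the null set $F_1(\ell)$, and so it is the identity. The second derivatives at $0$ therefore have the same limit, which is what we needed.

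If $\xi\in\Lambda_e(G)$, then $N_R$ is bounded along the ray to $\xi$, for every $R$. By quasisymmetry and Koebe's theorem,
$$|f_\mu(\xi')-f_\mu(\xi)|\asymp r\,|f_\mu'((1+r)\xi)|\quad\text{for }\xi'\in\partial\Delta,\ r=|\xi'-\xi|,$$
and similarly for $\mu'$. Hence
$$\frac{\log|f_{\mu'}(\xi')-f_{\mu'}(\xi)|}{\log|f_{\mu}(\xi')-f_{\mu}(\xi)|}\to1\quad\text{as }\xi'\to\xi.$$
By countable stability of Hausdorff dimension, $e(\mu')=e(\mu)$.
\end{proof}

Call a subgroup $H$ \emph{properly embedded} if for every $R$ there is a finite set $T\subset G$ with the following property: whenever $\gamma\infty$ lies within $R$ of a geodesic from $\infty$ to a point of $H\infty\cup\Lambda(H)$, we have $\gamma\in HT$. The group $G$ itself is properly embedded.

\begin{lemma}\label{stable}
Let $H$ be properly embedded, let $s=\delta(H_\mu)$, and suppose that $P_\mu(H,s)<\infty$. Then $\delta(H_{\mu'})\ge s$ for every compact modification $\mu'$ of $\mu$.
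\end{lemma}

\begin{proof}
Write $w=w_\mu$. Fix $R'$, and for $g\in H\setminus\{1\}$ let $V(g)$ be the set of $\gamma\in H\setminus\{1,g\}$ such that $\gamma\infty$ is within $R'$ of $[\infty,g\infty]$. For such $\gamma$ the geodesic joining $\gamma^{-1}\infty$ to $\gamma^{-1}g\infty$ passes within $R'$ of $\infty$, so the Euclidean distance between its endpoints is bounded below. By \eqref{id},
$$\frac{w(\gamma)^2}{|p_\gamma-p_g|^2}=|p_{\gamma^{-1}}-p_{\gamma^{-1}g}|^2\ge c>0 .$$
Take distinct $\gamma_1,\dots,\gamma_j\in V(g)$, ordered so that $|p_{\gamma_i}-p_g|$ is non-increasing. Then $|p_{\gamma_i}-p_{\gamma_{i+1}}|\le2|p_{\gamma_i}-p_g|$, and \eqref{id} gives
$$w(\gamma_1)\,w(\gamma_1^{-1}\gamma_2)\cdots w(\gamma_j^{-1}g)\ge(c/4)^jw(g).$$
The $j+1$ group elements on the left determine $g$ and the $\gamma_i$. Summing over all $g$ and all subsets of $V(g)$, as in Khasminskii's lemma, we get for small $\varepsilon>0$
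\begin{equation}\label{kh}
\sum_{g}w(g)^s(1+\varepsilon)^{|V(g)|}\le\sum_{j\ge0}\varepsilon^j(4/c)^{js}P_\mu(H,s)^{j+1}<\infty .
\end{equation}

Suppose that $\delta(H_{\mu'})<s_1<s_2<s$. Apply Lemma \ref{local} with $\eta$ small. As $H$ is properly embedded, $N_R(g\infty)\le C(|V(g)|+2)$ for a suitable $R'$. Hence $w_{\mu'}(g)^{s_1}\ge c'w(g)^{s_2}e^{-C'|V(g)|}$, and so
$$\sum_gw(g)^{s_2}e^{-C'|V(g)|}<\infty .$$
H\"older's inequality between this and \eqref{kh} shows that $P_\mu(H,(1-\theta)s+\theta s_2)<\infty$ for small $\theta>0$. This contradicts $s=\delta(H_\mu)$.
\end{proof}

For a compactly supported probability measure $m$ on $\mathbb C$ and $0\le s\le1$ put
$$\Phi_{m,s}(\zeta)=\iint_{p\ne q}\frac{(p-q)^2}{|p-q|^{2s}}\,\frac{dm(p)\,dm(q)}{(\zeta-p)^2(\zeta-q)^2}.$$
This function is holomorphic off the support of $m$.

\begin{lemma}\label{var}
Let $\mu_\tau=\mu+\tau\nu$, $0\le\tau\le1$, join $\mu$ to a compact modification of it. Let $\nu_0$ be the restriction of $\nu$ to a fundamental set, chosen so that $\nu_0$ has compact support in $\Delta$. If $\delta(\mu_\tau)<s\le1$, then
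$$\frac{d}{d\tau}\frac1{P}=\frac s\pi\operatorname{Re}\int_\Delta\nu_0\,(\partial f)^2\,(\Phi_{m,s}\circ f)\,dx\,dy+O\Bigl(\frac1P\Bigr),$$
where $f=f_{\mu_\tau}$, $P=P_{\mu_\tau}(s)$, and $m$ is the measure with mass $w_{\mu_\tau}(g)^s/P$ at each $p_g$. In particular $|\frac{d}{d\tau}P^{-1}|\le C$. The constants do not depend on $\tau$ or $s$.
\end{lemma}

\begin{proof}
By \eqref{id} and the Ahlfors--Bers variational formula,
$$\frac d{d\tau}\log w_{\mu_\tau}(g)=-\frac1\pi\operatorname{Re}\int_\Delta\frac{\nu\,(\partial f)^2}{(f-p_g)^2}\,dx\,dy .$$
The left side is $O(L_\mu(g))$, so $P$ may be differentiated termwise. Pull back by $\gamma$ the part of the integral over the $\gamma$-translate of the fundamental set. This replaces $(\zeta-p_g)^{-2}$ by
$$\frac{(p-q)^2}{(\zeta-p)^2(\zeta-q)^2},\qquad p=p_{\gamma^{-1}},\quad q=p_{\gamma^{-1}g}.$$
If $\gamma\ne1,g$, then $w(g)=w(\gamma^{-1})w(\gamma^{-1}g)/|p-q|^2$. After multiplication by $w(g)^s$, these terms therefore add up to $P^2\Phi_{m,s}(\zeta)$. The terms with $\gamma=1$ or $\gamma=g$ add up to $O(P)$. Finally, the points $p_g$ stay in a bounded set at a definite distance from $f(\operatorname{supp}\nu_0)$, and $P$ is bounded below. This justifies the rearrangement and gives the uniform bounds.
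\end{proof}

We can now prove the theorem. Every segment in $M(G)$ lies in a holomorphic disk. So Ruelle's property makes $h$ real-analytic along segments, and if $h$ is constant on an interval of a segment, it is constant on the whole segment. By Lemma \ref{big}, fix a compactly supported $\nu$ with $\delta(\nu)>1$, vanishing outside $GK$.

(a) Suppose that $h(\mu)>\delta(\mu)$. Let $\mu'_t$ equal $\nu$ on $GK$ and $t\mu$ elsewhere. For $t$ near $1$ we have $h(t\mu)>\delta(t\mu)$. On the segment from $t\mu$ to $\mu_t'$ the function $e$ is constant by Lemma \ref{local}, and $h=e$ near $t\mu$ by \eqref{max}. Hence $h(\mu_t')=h(t\mu)$ for $t$ near $1$, and then for all $t\in[0,1]$. At $t=0$ this gives $h(\nu)=h(0)\le1$, a contradiction.

(b) Suppose that $s=\delta(\mu)<1$ and $P_\mu(s)<\infty$. Let $\mu_\tau$ be the segment from $\mu$ to a compact modification with $\delta>1$. By Lemma \ref{stable}, $\delta(\mu_\tau)\ge s$. With $C$ from Lemma \ref{var}, choose $\tau_1>0$ such that $\delta(\mu_\tau)<1$ on $[0,\tau_1]$ and $2C\tau_1P_\mu(\sigma)\le1$ for all $\sigma\in[s,1]$. Let $s'$ be the maximum of $\delta(\mu_\tau)$ on $[0,\tau_1]$, attained at $\tau'$.

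For $s'<\sigma\le1$, Lemma \ref{var} gives $P_{\mu_{\tau'}}(\sigma)\le2P_\mu(\sigma)$. By Fatou's lemma $P_{\mu_{\tau'}}(s')<\infty$. Lemma \ref{stable}, applied at $\mu_{\tau'}$, now gives $s\ge s'$. So $h(\mu_\tau)=\delta(\mu_\tau)=s$ on $[0,\tau_1]$, and hence on $[0,1]$. This is absurd at $\tau=1$.

(c) Suppose that $G$ is of convergence type and $h(0)=1$. By (a) $\delta(0)=1$, and Lemma \ref{stable} gives $h(t\nu)\ge1$ for $t\in[0,1]$. By (F3), $h(t\nu)=1$ for small $t$. Hence $h(\nu)=1$, a contradiction. \qed

\section{Proof of Theorem \ref{first}}

Cofinite groups have Ruelle's property \cite{Ru,HZ,BCK}; one may pass to a torsion-free subgroup of finite index. Suppose now that $G$ is of the first kind, is not cofinite, and has Ruelle's property. By Theorem \ref{necessary}, $G$ is of divergence type and $h=\delta$ on $M(G)$. We shall reach a contradiction.

We first recall some facts about quadratic differentials (see \cite{Le}). Change coordinates so that $\Delta^*$ becomes the upper half-plane $\mathbb H$. Let $S=\mathbb H/G$, with distance $d$ and area element $dA$. For a $G$-invariant holomorphic quadratic differential $\varphi$ on $\mathbb H$ put
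$$\beta_\varphi=2y^2|\varphi|,\qquad\|\varphi\|=\sup\beta_\varphi,\qquad\|\varphi\|_2^2=\int_S\beta_\varphi^2\,dA,$$
where $y=\operatorname{Im}z$. Let $\mathcal B(G)$ be the space of $\varphi$ with $\|\varphi\|<\infty$. It is zero only for triangle groups, whose quotients have area at most $2\pi$. By the Ahlfors--Weill theorem, if $\|\varphi\|<1$ then $\mu_\varphi(\bar z)=-2y^2\varphi(z)$ belongs to $M(G)$, and $f_{\mu_\varphi}$ has Schwarzian derivative $\varphi$ on $\mathbb H$. Put
$$F(\varphi)=\delta(\mu_\varphi)-1\ge0 .$$
Then $F$ is real-analytic along segments.

For $p\in\mathbb H$ let $n(p)=\#\{\gamma\in G:\rho(p,\gamma p)\le2\}$, and put
$$\Theta_p(z)=\sum_{\gamma\in G}\cosh^{-4}\frac{\rho(\gamma z,p)}2,\qquad
\psi_p(z)=\sum_{\gamma\in G}\frac{(\operatorname{Im}p)^2\,\gamma'(z)^2}{(\gamma z-\bar p)^4}.$$
The unit disks around the points $\gamma p$ overlap at most $n(p)$ times. Comparison with an integral therefore gives
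\begin{equation}\label{theta}
8\beta_{\psi_p}(z)\le\Theta_p(z)\le Cn(p)e^{-d(z,p)} .
\end{equation}
In the same way, the terms with $\rho(\gamma z,p)\ge R$ contribute at most $Cn(p)e^{-R}$. By Bers' reproducing formula, the $L^2$ inner product of $\varphi\in\mathcal B(G)$ with $\psi_p$ is a fixed positive multiple of $(\operatorname{Im}p)^2\varphi(p)$. In particular
$$b(p):=(\operatorname{Im}p)^2\psi_p(p)=c\|\psi_p\|_2^2,$$
and $b$ vanishes identically only if $\mathcal B(G)=0$.

Fix a small embedded disk $U\subset S$ with centre $o$, and write $\Theta=\Theta_o$. This function is bounded, integrable on $S$, and tends to $0$ at infinity. Let $\mathcal D$ be the space of $\varphi$ with $\beta_\varphi=O(\Theta)$. It contains every $\psi_p$, so $\mathcal D\ne0$. For $\omega$ in the Sobolev space $H^1(S)$, let $\bar\omega$ be the mean of $\omega$ over $U$, and put
$$E(a)=\sup_{\omega\ne0}\frac{a\bar\omega^2-\int_S|\nabla\omega|^2}{\int_S\omega^2},\qquad a>0 .$$

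\begin{lemma}\label{poinc}
We have $\int_S\Theta\,(\omega-\bar\omega)^2\le C\int_S|\nabla\omega|^2$. Moreover $E(a)>0$ for all $a>0$, and $E(a)=o(a)$ as $a\to0$.
\end{lemma}

\begin{proof}
The function $k=\cosh^{-4}(\rho(\cdot,o)/2)$ on $\mathbb H$ satisfies $|\nabla k|\le2k$, and its Laplacian is at least $k$ outside a disk $D$. Let $\omega\in C_c^\infty(S)$, and let $u$ be the lift of $\omega-\bar\omega$. Integration by parts gives
$$\int_{\mathbb H}ku^2\le C\int_Du^2+4\int_{\mathbb H}k|u||\nabla u| .$$
With the Poincar\'e inequality on $D$ this yields $\int ku^2\le C\int k|\nabla u|^2$. Pass to the quotient and use the boundedness of $\Theta$.

Since $G$ is of divergence type, $S$ has no Green's function. So there are compactly supported functions equal to $1$ on $U$ with arbitrarily small energy, and $E(a)>0$. Suppose that $E(a_j)>ca_j$ with $a_j\to0$ and $c>0$. Then there are $\omega_j$ with $\bar\omega_j=1$, $\int|\nabla\omega_j|^2\le a_j$ and $\int\omega_j^2\le1/c$. They tend to $1$ in $L^2_{\rm loc}$, so $S$ has finite area, which is false.
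\end{proof}

Next we describe the quotient of hyperbolic $3$-space by $G_{\mu_\varphi}$, following Epstein \cite{Ep}. For $z\in\mathbb H$ let $T_z$ be the M\"obius map osculating $f_{\mu_\varphi}$ at $z$. Send $(z,r)$ to the image under $T_z$ of the point at signed distance $r$ from the top of the geodesic from $\bar z$ to $z$. The form $T_z^{-1}dT_z$ is the parabolic vector field $\frac12\varphi(z)\,dz\,(\zeta-z)^2\partial_\zeta$, and the hyperbolic metric pulls back to
\begin{equation}\label{metric}
dr^2+y^{-2}\bigl|\cosh r\,d\bar z-e^{-r}y^2\varphi\,dz\bigr|^2 .
\end{equation}
For $\|\varphi\|<1$ this metric is complete. So the map is an equivariant diffeomorphism, and the quotient is $S\times\mathbb R$ with the metric \eqref{metric}. By the Elstrodt--Patterson--Sullivan theorem \cite{Su2}, the bottom of the spectrum of the Laplacian on invariant functions is $\delta(2-\delta)$ when $\delta\ge1$. In our notation it equals
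\begin{equation}\label{eps}
\lambda(\varphi)=1-F(\varphi)^2 .
\end{equation}

\begin{lemma}\label{compare}
Let $\varphi\in\mathcal D\setminus\{0\}$, $0<\varepsilon<1$ and $a_t=t^2\|\varphi\|_2^2/6$. For small $t>0$,
$$(1-\varepsilon)E((1-\varepsilon)a_t)\le F(t\varphi)\le(1+\varepsilon)E((1+\varepsilon)a_t).$$
\end{lemma}

\begin{proof}
Write $\beta=\beta_\varphi$, and take the metric \eqref{metric} for $t\varphi$. Its horizontal stretch factors are $j_\pm=\cosh r\pm\frac12te^{-r}\beta$, and its volume element is $J\,dA\,dr$ with $J=j_+j_-$. Since $\partial_r^2j_\pm=j_\pm$, we find
$$\frac{\partial_r^2\sqrt J}{\sqrt J}=1-\frac{t^2\beta^2}{4J^2}.$$
Substituting $u=v/\sqrt J$, we see that $\int(|\nabla u|^2-u^2)\,d{\rm vol}$ equals
$$Q(v)=\iint\Bigl[v_r^2-\frac{t^2\beta^2}{4J^2}v^2+\bigl|\nabla v-v\nabla\log\sqrt J\bigr|_r^2\Bigr]dA\,dr .$$
Here and below $\nabla$ is taken along $S$, and $|\cdot|_r^2=(1+O(t))\sech^2r\,|\cdot|^2$ is the horizontal norm. By Cauchy's estimates $|\nabla\beta|$ is bounded, so $|\nabla\log\sqrt J|\le Ct^2\beta$. Therefore
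$$Q(v)=\iint\Bigl[v_r^2+(1+O(t))\sech^2r\,|\nabla v|^2-t^2\beta^2\bigl(\tfrac14\sech^4r+O(t)\sech^2r\bigr)v^2\Bigr].$$
By \eqref{eps}, for $\kappa>0$ we have $F(t\varphi)\le\kappa$ if and only if $Q_\kappa(v):=Q(v)+\kappa^2\iint v^2\ge0$ for all $v$. Note that $\int\sech^2=2$ and $\int\sech^4=4/3$. Since $\beta^2=O(\Theta)$, Lemma \ref{poinc} gives, for every $\eta>0$,
\begin{equation}\label{mean}
\Bigl|\int\beta^2\omega^2-\|\varphi\|_2^2\,\bar\omega^2\Bigr|\le\eta\|\varphi\|_2^2\,\bar\omega^2+C_\eta\int|\nabla\omega|^2 .
\end{equation}

For the lower bound let $0<\kappa<(1-\varepsilon)E((1-\varepsilon)a_t)$, so that $\kappa=O(t^2)$. Take $v=e^{-\kappa|r|}\omega$ with $\omega$ a function on $S$. By \eqref{mean}, for small $t$,
$$Q_\kappa(v)\le2\kappa\int\omega^2+(2+O(t))\Bigl[\int|\nabla\omega|^2-(1-\varepsilon)a_t\bar\omega^2\Bigr].$$
This is negative for a suitable $\omega$, so $F(t\varphi)>\kappa$.

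For the upper bound let $v$ be smooth with compact support. Define functions on $S$ by $\omega=\frac12\int v\sech^2r\,dr$ and $D=\int v_r^2\,dr$. Then $\int\sech^2r\,|\nabla v|^2dr\ge2|\nabla\omega|^2$ and $|v-\omega|^2\le C(1+|r|)D$. For small $t$ the second inequality gives
$$\int\bigl(\tfrac14\sech^4r+O(t)\sech^2r\bigr)v^2dr\le(\tfrac13+\eta)\omega^2+C_\eta D .$$
Also, for $c>0$,
$$cD+\kappa^2\int v^2dr\ge2\kappa\sqrt c\int|vv_r|\,dr\ge2\kappa\sqrt c\,\omega^2 .$$
Take $\eta$ small, use the last inequality with $c=1-O(t^2)$, and apply \eqref{mean}. We get
$$Q_\kappa(v)\ge(2-O(t))\kappa\int\omega^2+(2-O(t))\Bigl[\int|\nabla\omega|^2-(1+\varepsilon)a_t\bar\omega^2\Bigr].$$
For small $t$ this is non-negative when $\kappa=(1+\varepsilon)E((1+\varepsilon)a_t)$.
\end{proof}

Fix one $\varphi\in\mathcal D\setminus\{0\}$. The function $F(t\varphi)$ is analytic at $t=0$ and positive for small $t>0$, so it vanishes there to some finite order $q$. Lemmas \ref{compare} and \ref{poinc} then show that
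\begin{equation}\label{power}
E(a)\sim c_1a^{q/2}\quad(a\to0),\qquad c_1>0,\quad q>2 .
\end{equation}
Applying Lemma \ref{compare} once more, we find a constant $c_2>0$ such that
\begin{equation}\label{lead}
F(t\varphi)=c_2\|\varphi\|_2^q\,t^q+O(t^{q+1})\quad\text{for every }\varphi\in\mathcal D .
\end{equation}

The next lemma is the main step. A distant perturbation has an exponentially small effect on $F$ away from the Fuchsian point, and analyticity carries this smallness over to the coefficient in \eqref{lead}.

\begin{lemma}\label{decay}
There are $C,\alpha_0>0$ such that $b(p)\le Cn(p)^2e^{-\alpha_0d(o,p)}$ for all $p$.
\end{lemma}

\begin{proof}
Let $X$ be the closure of $\mathcal D$ in $\mathcal B(G)$, and let $O=\{\varphi\in X:\|\varphi\|<1/2\}$. Let $O_j$ be the set of $\varphi\in O$ for which $t\mapsto F(t\varphi)$ extends holomorphically from $[0,1]$ to its $1/j$-neighbourhood, with modulus at most $j$. These sets cover $O$, and they are closed in $O$ by Montel's theorem. By Baire's theorem some $O_j$ contains a ball of radius $r_0$ centred at a point $\varphi_*\in\mathcal D\setminus\{0\}$.

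Choose $\kappa>0$ and a compact interval $I\subset(0,1]$ on which $F(t\varphi_*)\ge2\kappa$. Consider the differentials $\varphi=t(\varphi_*+\psi)$ with $t\in I$, $\psi\in\mathcal D$ and $\|\psi\|<r_0$. After decreasing $r_0$, we may assume that all of them satisfy two conditions. First, $\lambda(\varphi)\le1-\kappa^2$. Second, for a fixed $R_0$ and in the metric \eqref{metric},
$$\int|\nabla u|^2\ge(1-\kappa^2/2)\int u^2\quad\text{if $u$ is supported where }d(o,\cdot)\ge R_0 .$$
Indeed, $\beta_{\varphi_*}$ tends to $0$ at infinity, so in that region the metric is close to the Fuchsian one, for which $\lambda=1$.

We now use Agmon's argument. Let $u$ be the normalized first Dirichlet eigenfunction of a large compact domain in $S\times\mathbb R$, with eigenvalue $\lambda'\le1-3\kappa^2/4$. For Lipschitz $\chi$,
$$\int|\nabla(\chi u)|^2=\lambda'\int\chi^2u^2+\int|\nabla\chi|^2u^2 .$$
Write $d=d(o,\cdot)$, and let $\chi$ be $e^{\alpha d/2}$ times a cut-off that is $0$ for $d\le R_0$ and $1$ for $d\ge R_0+1$. We get $\frac14\kappa^2\int\chi^2u^2\le C\alpha^2\int\chi^2u^2+C$. So for a small fixed $\alpha\in(0,1)$ the integral $\int e^{\alpha d}u^2$ is bounded. The same identity with $\chi=e^{\alpha d/2}$ bounds $\int e^{\alpha d}|\nabla u|^2$. These bounds are independent of the domain, of $t$ and of $\psi$.

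Put $\sigma=\sup\beta_\psi e^{-\alpha d}$. The metrics for $t\varphi_*$ and $t(\varphi_*+\psi)$ agree pointwise up to a factor $1+O(\beta_\psi)$. Use the eigenfunctions of each metric as test functions for the other, and let the domain increase. It follows that the two values of $\lambda$ differ by $O(\sigma)$. Since $F\ge\kappa$ at both points,
$$|F(t(\varphi_*+\psi))-F(t\varphi_*)|\le C\sigma,\qquad t\in I .$$
This difference extends holomorphically to a fixed neighbourhood of $[0,1]$, with modulus at most $2j$. By the two-constants theorem it is $O(\sigma^\theta)$ on a fixed disk around $0$, for some fixed $\theta>0$. Cauchy's estimate and \eqref{lead} give
$$\bigl|\,\|\varphi_*+\psi\|_2^q-\|\varphi_*\|_2^q\,\bigr|\le C\sigma^\theta .$$
Replacing $\psi$ by $-\psi$ if necessary, we have $\|\varphi_*+\psi\|_2^2\ge\|\varphi_*\|_2^2+\|\psi\|_2^2$. Hence $\|\psi\|_2^2\le C\sigma^\theta$.

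Finally take $\psi=\varepsilon\psi_p/n(p)$, with a small $\varepsilon$ independent of $p$. By \eqref{theta}, $\|\psi\|<r_0$ and $\sigma\le Ce^{-\alpha d(o,p)}$. The lemma follows with $\alpha_0=\alpha\theta$.
\end{proof}

We can now prove the theorem. Fix $\varepsilon_0$ much smaller than the Margulis constant. The thin part of $S$ consists of the points moved less than $\varepsilon_0$ by an element of order greater than $2$, possibly infinite. Each of its components is a cusp, a disk around a cone point, a collar folded by an involution, or an annular collar around a closed geodesic. We call components of the last type \emph{necks}; only they have two boundary curves. The thin components have bounded area and lie at a definite distance from one another. On the complementary thick part $n(p)$ is bounded, so disks of a given radius centred there have area bounded below.

\medskip
\noindent{\bf Claim 1:} For each $L$, the disk of radius $L$ in $S$ around a thick point $p$ has area at most $7$ once $d(o,p)$ is large enough.

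\noindent Proof: Otherwise take counterexamples $p_j\to\infty$, and conjugate $G$ so that $p_j$ lifts to $i$. Since $n(p_j)$ is bounded, the conjugates are uniformly discrete, and a subsequence converges geometrically to a Fuchsian group $H$. For each $z\in\mathbb H$, the series defining $b(z)$ converge termwise and have uniformly small tails. So by Lemma \ref{decay} the function $b$ of $H$ vanishes identically. Hence $H$ is a triangle group. The areas of the disks then have upper limit at most $2\pi$, a contradiction.
\medskip

A thick component that contains $p$ and leaves the disk of radius $L$ around $p$ gives that disk area at least $cL$. Take $L>7/c$. By Claim 1, all thick components are compact, and their diameters and areas are uniformly bounded. The number of thin components adjacent to a thick one is uniformly bounded too.

Form the connected graph whose vertices are the thick components and whose edges are the necks. There is a constant $M\ge2$ that bounds both the valence of each vertex and the area of each thick component together with its adjacent thin components. The graph is infinite, because $S$ has infinite area. Fix a root, and let $\mathcal E_j$ be the set of necks that join vertices at graph distances $j$ and $j+1$ from the root. Let $\ell_N$ be the length of the core geodesic of the neck $N$.

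\medskip
\noindent{\bf Claim 2:} For every $K>0$ and all large $j$, we have $\sum_{N\in\mathcal E_j}\ell_N\le e^{-Kj}$.

\noindent Proof: Let $p_N$ be a point on the core of $N$, and write $\ell=\ell_N$. Normalize so that $p_N=i$ and the neck is generated by $z\mapsto e^\ell z$. The powers of this element contribute
$$\frac1{16}\sum_{k\in\mathbb Z}\cosh^{-4}(k\ell/2)\ge\frac c\ell$$
to $b(p_N)$. We have $n(p_N)\le C/\ell$. All other elements move $p_N$ by at least a distance $R$ that tends to infinity as $\varepsilon_0\to0$, so they contribute at most $Ce^{-R}/\ell$. For $\varepsilon_0$ small enough, then, $b(p_N)\ge c/(2\ell)$. Lemma \ref{decay} now gives
$$\ell_N\le Ce^{-\alpha_0d(o,p_N)} .$$
In particular only finitely many necks have width below any given bound. A path from $o$ to a neck in $\mathcal E_j$ crosses at least $j-O(1)$ different necks. Hence $d(o,p_N)/j\to\infty$, uniformly for $N\in\mathcal E_j$. As $|\mathcal E_j|\le M^{j+1}$, the claim follows.
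\medskip

Let $\omega_j$ be $1$ on the part of $S$ that the cores of the necks in $\mathcal E_j$ cut off on the side of the root. Let it decrease linearly to $0$ over a unit distance beyond these cores, and vanish elsewhere. For large $j$,
$$\bar\omega_j=1,\qquad\int\omega_j^2\le M^{j+2},\qquad\int|\nabla\omega_j|^2\le C\sum_{N\in\mathcal E_j}\ell_N .$$
By Claim 2, for every $K$ and all large $j$,
$$E(e^{-Kj})\ge\tfrac12e^{-Kj}M^{-j-2}.$$
Comparison with \eqref{power} gives $K(q/2-1)\le\log M$. Since $q>2$ and $K$ is arbitrary, this is a contradiction. \qed

\section{Proof of Theorem \ref{second}}

We begin with the geometry of a splitting. To see that one exists, take a separating simple closed curve that cuts off a handle or a cone point. If there is neither, take one with at least two ends on each side. Join the curve to the border by a simple arc, and let the cutting arc go along this arc, around the curve, and back.

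Given any splitting, lift its arc to $\overline\Delta$ and reflect in $\partial\Delta$. We obtain a Jordan curve $\mathcal C$ in the ordinary set, disjoint from its translates. The groups $A$ and $B$ are the stabilizers of the two regions adjacent to $\mathcal C$ that these translates cut out of the ordinary set. Let $D_1,D_2$ be the closed disks bounded by $\mathcal C$, on the sides of $A$ and $B$ respectively. The translates of $\mathcal C$ do not accumulate on $\mathcal C$. So there are compact sets $X_i\subset\operatorname{int}D_i$ with
$$a(D_2)\subset X_1\quad(a\in A\setminus\{1\}),\qquad b(D_1)\subset X_2\quad(b\in B\setminus\{1\}).$$
We normalize so that $\infty\in\mathcal C$. Then $g\infty\in X_1$ if the reduced word of $g$ begins with a letter from $A$, and $g\infty\in X_2$ if it begins with a letter from $B$. By \eqref{id},
\begin{equation}\label{mult}
w_\mu(gk)\asymp w_\mu(g)w_\mu(k)
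\end{equation}
whenever $g$ ends in one factor and $k$ begins in the other.

Let $I=\{ab:a\in A\setminus\{1\},\ b\in B\setminus\{1\}\}$. Its elements map $D_1$ into $X_1$, so they contract the hyperbolic metric of $\operatorname{int}D_1$ uniformly. They form an iterated function system with a H\"older coding map $\pi:I^{\mathbb N}\to X_1$. The points of $\pi(I^{\mathbb N})$ are conical. Indeed, if $\gamma$ is an initial block of $\omega$, then $\gamma^{-1}\pi(\omega)\in X_1$ while $\gamma^{-1}\infty\in X_2$.

Consider a sequence of distinct elements $g_j$ with $g_j\infty\to\xi$. Along a subsequence, either their reduced words converge letter by letter, or they share a prefix that is followed by pairwise distinct letters from one factor. In the first case $\xi$ is a translate of a point of $\pi(I^{\mathbb N})$. In the second it is a translate of a point of $\Lambda(A)\cup\Lambda(B)$, because the diameters of the translates of $\mathcal C$ tend to $0$. Hence
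\begin{equation}\label{esc}
\Lambda_e(G)\subset G\bigl(\Lambda(A)\cup\Lambda(B)\bigr).
\end{equation}

Put $Z_n(\mu,s)=\sum_{g\in I^n}w_\mu(g)^s$. By \eqref{mult}, $Z_1\asymp P_\mu(A,s)P_\mu(B,s)$. When $Z_1$ is finite, the pressure $\Pi(\mu,s)=\lim\frac1n\log Z_n$ exists and $Z_n\asymp e^{n\Pi}$, uniformly for bounded $s$. Every element of $G$ is a word in $I$ with at most one extra letter at each end. So $P_\mu(s)<\infty$ if and only if $Z_1<\infty$ and $\Pi(\mu,s)<0$. In particular $Z_1(\mu,s)$ is bounded as $s\downarrow\delta(\mu)$, and Fatou's lemma gives
\begin{equation}\label{conv}
P_\mu(A,\delta(\mu))<\infty,\qquad P_\mu(B,\delta(\mu))<\infty .
\end{equation}

\begin{lemma}\label{proper}
The factors $A$ and $B$ are properly embedded. In particular $\Lambda_e(A)$ and $\Lambda_e(B)$ are contained in $\Lambda_e(G)$.
\end{lemma}

\begin{proof}
Let $\gamma\infty$ be within $R$ of a geodesic from $\infty$ to a point of $B\infty\cup\Lambda(B)$. Write $\gamma=b\gamma'$, where $b\in B$ and $\gamma'$ is trivial or begins in $A$. If $\gamma'\ne1$, then $\gamma'\infty$ lies in $X_1$ and is within $R$ of a geodesic with both ends in $D_2$. Such points cannot accumulate on $\partial\Delta$, so there are finitely many possible $\gamma'$. The proof for $A$ is the same, and the last assertion follows from the definition.
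\end{proof}

\begin{lemma}\label{gap}
Condition {\rm(iii)} implies {\rm(i)} and {\rm(ii)}.
\end{lemma}

\begin{proof}
By \eqref{esc} and \eqref{max}, $h=\delta$. We claim that $\delta(A_\mu)$ and $\delta(B_\mu)$ are less than $\delta(\mu)$. For a non-elementary factor this follows from (iii), and for a finite one it is trivial. An infinite elementary group diverges at its exponent, so in that case it follows from \eqref{conv}. Thus $\Pi(\mu,\cdot)$ is finite and convex near $\delta(\mu)$, and it must vanish at $\delta(\mu)$. This gives (ii).

Now let $(\mu_t)$ be a holomorphic family and fix $t_0$. For $\omega\in I^{\mathbb N}$, with shift $\omega'$, put
$$u_t(\omega)=\log w_{\mu_t}(\omega_1)-2\log\bigl|f_{\mu_t}(\pi(\omega'))-f_{\mu_t}(\omega_1^{-1}\infty)\bigr| .$$
By \eqref{id} this is the geometric potential of the deformed system, so $su_t$ has pressure $\Pi(\mu_t,s)$. It is harmonic in $t$. On a disk around $t_0$ we have $|u_t(\omega)|\le CL_{\mu_{t_0}}(\omega_1)$. There is also $\theta<1$ such that $|u_t(\omega)-u_t(\tilde\omega)|\le C\theta^n$ whenever $\omega$ and $\tilde\omega$ share their first $n\ge1$ letters.

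A bounded harmonic function on a disk extends holomorphically, with a comparable bound, to a fixed complex neighbourhood of the centre in the variables $(\operatorname{Re}t,\operatorname{Im}t)$. Both estimates therefore persist for the extensions. So, for any $\varepsilon>0$ and in a small complex neighbourhood of $(t_0,\delta(\mu_{t_0}))$, the $i$-th term of the transfer operator
$$\mathcal L_{t,s}\phi(\omega)=\sum_{i\in I}e^{su_t(i\omega)}\phi(i\omega)$$
has norm $O(w_{\mu_{t_0}}(i)^{\delta(\mu_{t_0})-\varepsilon})$ on the space of bounded $\theta$-H\"older functions. These norms are summable for small $\varepsilon$, so $\mathcal L_{t,s}$ is a holomorphic family of operators.

For real parameters, $e^{\Pi(\mu_t,s)}$ is a simple isolated eigenvalue of $\mathcal L_{t,s}$, and the rest of the spectrum lies in a smaller disk \cite[Section 2.4]{MU}. Hence $\Pi$ is real-analytic in $(t,s)$. Uniform contraction gives $\partial_s\Pi<0$, and (i) follows from the implicit function theorem.
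\end{proof}

Each of (i) and (ii) implies the following statement:
\begin{equation}\label{star}
h=\delta\text{ on }M(G),\qquad\delta(0)<1,\qquad P_\mu(\delta(\mu))=\infty\text{ whenever }\delta(\mu)<1 .
\end{equation}
For (i) this is Theorem \ref{necessary}. For (ii) it is immediate, since $G$ is of convergence type. It remains to deduce (iii) from \eqref{star}.

\begin{lemma}\label{lower}
If \eqref{star} holds, every $\mu\in M(G)$ has a compact modification $\mu'$ with $\delta(\mu')<\delta(\mu)$.
\end{lemma}

\begin{proof}
By \eqref{star}, for $s<1$ the series $P_\mu(s)$ is finite exactly when $\delta(\mu)<s$. With Fatou's lemma this shows that $\mu\mapsto P_\mu(s)\in(0,\infty]$ is continuous.

\emph{Case 1: $\delta(\mu)>\delta(0)$.} Suppose that the conclusion fails, and fix $s$ with $\delta(0)<s<\min\{1,\delta(\mu)\}$. Let $\mathcal M$ be the set of coefficients $\chi\mu$, where $\chi:\Delta\to[0,1]$ is measurable and $G$-invariant. Let $T_n=\{g\ne1:\rho(\infty,g\infty)\le n^2\}$. Starting from $\mu_0=0$, we construct $\mu_n\in\mathcal M$ with $P_{\mu_n}(s)<\infty$ and, for $n\ge1$,
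\begin{equation}\label{tail}
\sum_{g\notin T_{n-1}}w_{\mu_n}(g)^s>2^{-n}.
\end{equation}

Each $w_{\mu'}(g)$ is continuous under pointwise convergence in $\mathcal M$. So, given $\mu_n$, we can choose a compact set $K_n\subset\Delta$ so large that every $\mu'\in\mathcal M$ equal to $\mu_n$ on $GK_n$ satisfies \eqref{tail} in place of $\mu_n$ (if $n\ge1$), and also
$$\sum_{g\in T_n}w_{\mu'}(g)^s<P_{\mu_n}(s)+2^{-n-1}.$$
We take the $K_n$ to increase and to exhaust $\Delta$. The coefficient equal to $\mu_n$ on $GK_n$ and to $\mu$ elsewhere is a compact modification of $\mu$, so its series diverges at $s$. On the segment joining it to $\mu_n$ there is therefore a point $\mu_{n+1}$ with $P_{\mu_{n+1}}(s)=P_{\mu_n}(s)+2^{-n}$. This point satisfies \eqref{tail} for $n+1$.

Let $\mu_\infty\in\mathcal M$ equal $\mu_n$ on $GK_n$ for all $n$. By Fatou's lemma $P_{\mu_\infty}(s)\le P_0(s)+2$. On the other hand $\mu_\infty$ satisfies every inequality \eqref{tail}, and $w_{\mu_\infty}(g)\le Ce^{-cn^2}$ for $g\notin T_n$. Hence $P_{\mu_\infty}(s')=\infty$ for all $s'<s$. So $\delta(\mu_\infty)=s<1$ and the series converges at $s$, contrary to \eqref{star}.

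\emph{Case 2: $s:=\delta(\mu)\le\delta(0)<1$.} The series of $G_\mu$ diverges at $s$. So there is a unique probability measure $m$ on $\Lambda(G_\mu)$ such that $m(gY)=\int_Y|g'|^sdm$ for all $g\in G_\mu$ and all Borel sets $Y$, and it has full support \cite{Su1,Ro}.

We claim that $\Phi=\Phi_{m,s}$ is not identically zero. The argument is an infinitesimal strip deformation (compare \cite{DGK}). Since $\Lambda(G_\mu)$ has dimension less than $1$, some round circle $\Sigma$ misses it and separates it. Translate the centre of $\Sigma$ to $0$. The integral
$$\frac1{2\pi i}\oint_\Sigma\frac{(p-q)^2\,\zeta\,d\zeta}{(\zeta-p)^2(\zeta-q)^2}$$
vanishes if $p$ and $q$ lie on the same side of $\Sigma$. If $p$ is inside and $q$ is outside, it equals $(q+p)/(q-p)$, which has positive real part. The integrand is symmetric in $p$ and $q$, so $\oint_\Sigma\zeta\Phi\,d\zeta\ne0$. This proves the claim.

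The ordinary set of $G_\mu$ is connected, so $\Phi$ does not vanish identically on any disk in it. We can therefore choose a small $\nu_0$, supported on a disk in $\Delta$ that is disjoint from its translates, with
$$\operatorname{Re}\int\nu_0\,(\partial f_\mu)^2\,(\Phi\circ f_\mu)\,dx\,dy>0 .$$
Let $\nu$ be its $G$-compatible extension, and put $\mu_\tau=\mu+\tau\nu$.

Suppose that $\tau_j\to0$, that $s_j\to s$, and that the numbers $P_{\mu_{\tau_j}}(s_j)$ are finite and tend to infinity. By \eqref{id}, any weak limit of the corresponding measures in Lemma \ref{var} is carried by $\Lambda(G_\mu)$ and obeys the transformation rule above. So these measures converge to $m$. The kernels $(p-q)^2|p-q|^{-2s_j}$ converge uniformly on bounded sets because $s<1$, and $\partial f_{\mu_{\tau_j}}\to\partial f_\mu$ in $L^2_{\rm loc}$. Thus the derivatives in Lemma \ref{var} tend to a positive limit that does not depend on the sequence.

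It follows that there are $c,\varepsilon>0$ such that, for $0\le\tau\le\varepsilon$ and $s<s'<s+\varepsilon<1$,
$$\frac d{d\tau}\frac1{P_{\mu_\tau}(s')}\ge c\qquad\text{whenever }0<\frac1{P_{\mu_\tau}(s')}<\varepsilon .$$
The function $1/P_{\mu_\tau}(s')$ is continuous in $\tau$ and positive at $\tau=0$. So at $\tau=\varepsilon$ it is at least $\min\{c\varepsilon,\varepsilon\}$. Letting $s'\downarrow s$, we get $P_{\mu_\varepsilon}(s)<\infty$, that is, $\delta(\mu_\varepsilon)<s$.
\end{proof}

We can now prove the theorem. Assume \eqref{star}, and suppose that (iii) fails. Say $HD(\Lambda(B_\mu))=s$, where $s=h(\mu)=\delta(\mu)>0$. Then $B$ is non-elementary. By \eqref{max} for $B$, either $f_\mu(\Lambda_e(B))$ has dimension $s$, or $\delta(B_\mu)=s$.

Let $\mu'$ be any compact modification of $\mu$. In the first case Lemmas \ref{proper} and \ref{local} give $e(\mu')=e(\mu)\ge s$. In the second case \eqref{conv} and Lemmas \ref{proper} and \ref{stable} give $\delta(B_{\mu'})\ge s$. In both cases $\delta(\mu')=h(\mu')\ge s$, contradicting Lemma \ref{lower}. So \eqref{star} implies (iii), and Lemma \ref{gap} completes the proof. \qed

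\section{Proof of Theorem \ref{example}}

For $n\in\mathbb Z\setminus\{0\}$ let $D_n$ be the closed disk of radius $r_n=e^{-n^2}/100$ that is orthogonal to $\partial\Delta$ and whose centre has argument $\operatorname{sgn}(n)2^{-|n|}$. For $m\ne n$,
\begin{equation}\label{sep}
\operatorname{dist}(D_m,D_n)\ge\tfrac14\,2^{-\min\{|m|,|n|\}} .
\end{equation}
Let $g_n$ be inversion in $\partial D_{-n}$ followed by complex conjugation. It maps the exterior of $D_{-n}$ onto the interior of $D_n$, and $g_{-n}=g_n^{-1}$. The elements $g_n$, $n\ge1$, freely generate a Fuchsian group $G$ of the second kind. We check condition (ii) of Theorem \ref{second}.

By \eqref{sep}, $|g_n'|\le\lambda_n:=16\cdot4^{|n|}r_n^2<1/2$ on every $D_m$ with $m\ne-n$. So for a reduced word $g=g_{n_1}\cdots g_{n_j}$, both $w_0(g)$ and the diameter of $g_{n_1}\cdots g_{n_{j-1}}D_{n_j}$ are at most $\lambda_{n_1}\cdots\lambda_{n_j}$. For each $\sigma>0$ we have $\sum_{|n|>M}\lambda_n^\sigma<1$ when $M$ is large. For such $M$ the group $H_M=\langle g_n:|n|>M\rangle$ satisfies $P_0(H_M,\sigma)<\infty$, and the points coded by infinite reduced words in its generators form a set of dimension at most $\sigma$.

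Every limit point of $G$ outside the orbit of $1$ is coded by an infinite reduced word. If infinitely many of its letters have $|n|\le M$, the point is conical by \eqref{sep}. Hence $HD(\Lambda_e(G))\le\sigma$ for every $\sigma>0$. By H\"older continuity $e(\mu)=0$, and so $h(\mu)=\delta(\mu)$ for all $\mu$.

Fix $\mu$, put $s=\delta(\mu)>0$, and suppose that $P_\mu(s)<\infty$. Since $L_\mu\asymp L_0$, we may choose $M$ with $P_\mu(H_M,s/2)<\infty$. Call $g_nk$ a block if $|n|\le M$ and $k\in H_M$. Every reduced word is an element of $H_M$ followed by a sequence of blocks. By \eqref{id} and \eqref{sep}, $w_\mu(gk)\le Cw_\mu(g)w_\mu(k)$ whenever $gk$ is reduced and one of the two letters at the junction has $|n|\le M$.

Let $Y_j(\sigma)$ be the sum of $w_\mu^\sigma$ over the reduced words made of $j$ blocks. Then $Y_1(s/2)<\infty$ and $Y_{i+j}(\sigma)\le C^\sigma Y_i(\sigma)Y_j(\sigma)$. Since $P_\mu(s)<\infty$, there is $j$ with $C^sY_j(s)<1$. By dominated convergence $C^\sigma Y_j(\sigma)<1$ for some $\sigma\in(s/2,s)$. Then $\sum_iY_i(\sigma)<\infty$, and hence $P_\mu(\sigma)<\infty$. This contradicts $s=\delta(\mu)$. So (ii) holds, and $G$ has Ruelle's property. \qed

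\end{document}
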